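\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Critical branching Brownian motion with absorption: \\ a short proof of the configuration theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start a branching Brownian motion from one particle at $x>0$, give it the critical drift $-\sqrt{2}$, and absorb particles at the origin. Berestycki, Berestycki and Schweinsberg determined, as $x \to \infty$, the order of the number of particles before extinction, the position of the right-most particle up to a constant, and the limiting shape of the configuration. We give a short, self-contained proof of all of these results. The number of particles and the shape both come from one second moment bound for signed test functions. The only results on branching Brownian motion that we quote are the many-to-one and many-to-two formulas.
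\end{abstract}

\section{Introduction}

In critical branching Brownian motion with absorption, particles perform independent Brownian motions with drift $-\sqrt{2}$, split in two at rate $1$, and are removed on hitting $0$. Kesten \cite{kesten} proved that this process dies out almost surely, and that it can survive if the drift is any weaker.

If the first particle is placed at a distant point $x$, extinction takes a time of order $x^3$ \cite{bbs2}. Berestycki, Berestycki and Schweinsberg \cite{bbs3} described the population during this period in four theorems. Maillard and Schweinsberg \cite{ms} later extended these to more general initial configurations and offspring distributions. The proof in \cite{bbs3} divides time into three stages, and it relies on estimates from \cite{bbs,bbs2}, on a limit theorem of Neveu \cite{neveu}, and on Bramson's bounds \cite{bramson} for the maximum of branching Brownian motion. Here we prove the four theorems without this division and without any of these inputs.

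\subsection{Main results}

Write $\P_x$ for the law of the process started from one particle at $x$. At time $s$ there are $N(s)$ particles, located at $X_1(s) \geq \dots \geq X_{N(s)}(s)$. Put
$$Y(s) = \sum_{i=1}^{N(s)} e^{\sqrt{2} X_i(s)}, \qquad \tau = \frac{2\sqrt{2}}{3\pi^2}, \qquad t = \tau x^3, \qquad L(s) = x\Big(1 - \frac{s}{t}\Big)^{1/3}.$$
The theorems below are Theorems 1--4 of \cite{bbs3}, over slightly larger ranges of times. The first gives the size of the population.

\begin{Theo}\label{numthm}
Let $\varepsilon > 0$ and $0 < \delta < 1$. There are $C_1, C_2 > 0$, depending only on $\varepsilon$ and $\delta$, such that for all large $x$ and every $s \in [3x^2, (1-\delta)t]$,
$$\P_x\bigg( \frac{C_1}{x^3} e^{\sqrt{2}L(s)} \leq N(s) \leq \frac{C_2}{x^3} e^{\sqrt{2}L(s)} \bigg) > 1 - \varepsilon.$$
\end{Theo}

In \cite{bbs3} the interval begins at $Bx^2$, with $B$ depending on $\varepsilon$. In the other three theorems, $s = s(x)$ is any time such that, for some fixed $\delta \in (0,1)$,
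\begin{equation}\label{times}
s \leq (1-\delta)t \qquad \mbox{and} \qquad s/x^2 \to \infty \quad \mbox{as } x \to \infty.
\end{equation}
The case considered in \cite{bbs3} is $s = ux^3$ with $0 < u < \tau$.

\begin{Theo}\label{rtthm}
Assume (\ref{times}), and let $\varepsilon > 0$. There is $d > 0$, depending only on $\varepsilon$ and $\delta$, such that for all large $x$,
$$\P_x\bigg( \Big| X_1(s) - L(s) + \frac{3}{\sqrt{2}} \log x \Big| < d \bigg) > 1 - \varepsilon.$$
\end{Theo}

The last two theorems concern random probability measures on $(0,\infty)$. The symbol $\Rightarrow$ stands for convergence in distribution with respect to the weak topology. The measures may be defined arbitrarily when $N(s) = 0$, an event whose probability tends to zero by Theorem \ref{numthm}.

\begin{Theo}\label{config1}
Assume (\ref{times}), and let $g(y) = 2ye^{-\sqrt{2}y}$ for $y > 0$. As $x \to \infty$,
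$$\frac{1}{N(s)} \sum_{i=1}^{N(s)} \delta_{X_i(s)} \Rightarrow g(y)\,dy.$$
\end{Theo}

\begin{Theo}\label{config2}
Assume (\ref{times}), and let $h(y) = \frac{\pi}{2}\sin(\pi y){\bf 1}_{\{0<y<1\}}$. As $x \to \infty$,
$$\frac{1}{Y(s)} \sum_{i=1}^{N(s)} e^{\sqrt{2}X_i(s)} \delta_{X_i(s)/L(s)} \Rightarrow h(y)\,dy.$$
\end{Theo}

\subsection{Ideas behind the proofs}

Following \cite{kesten,bbs3}, we also kill particles on a curve $\ell(u)$ that stays within a bounded distance of $L(u)$. In a strip of width $\ell$, the mean of $Y$ decays at rate $\pi^2/2\ell^2$. The weight $e^{\sqrt{2}\ell}$ of a particle on the right boundary decays at rate $\sqrt{2}|\ell'|$. The curve is chosen to make these two rates equal.

The quantity that drives the proof is
\begin{equation}\label{Hdef}
H(u) = \sum_{i=1}^{N(u)} e^{-2(\ell(u) - X_i(u))},
\end{equation}
which in effect counts the particles near the right boundary. A first moment calculation shows that $\int \E[H(u)]\,du$ is bounded, and is small if the curve starts well above the initial particle. We use this twice. First, a particle is then unlikely ever to reach the curve. Second, consider a suitably normalized sum $\sum_i f(X_i(s))$. Except at times close to $s$, a particle at distance $v$ from the curve makes a mean contribution of at most $Ce^{-v}$ to this sum. The many-to-two formula therefore bounds the second moment by $C\int \E[H(u)]\,du$, plus a small error.

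With $f$ constant, this gives the upper bound in Theorem \ref{numthm}, and it gives the lower bound with positive probability. Letting the first particle branch for a fixed time raises that probability to $1-\varepsilon$. When $f$ is nearly orthogonal to the profile $e^{-\sqrt{2}z}\sin(\pi z/\ell(s))$, the same calculation shows that the second moment tends to zero, and this gives Theorems \ref{config1} and \ref{config2}. For Theorem \ref{rtthm}, we condition on the configuration at time $s - x^2$ and use two elementary tail bounds for the maximum.

\subsection{Discussion of earlier work}

\emph{Steps that are removed.} In \cite{bbs3}, the initial stage is handled by Neveu's theorem. In the middle stage, the variance of an approximate martingale is bounded by induction over a number of time blocks of order $x$. In the final stage, the curve is replaced by a constant and two further variances are estimated. Proposition \ref{mainprop} below replaces all three stages. Lemmas \ref{maxupper} and \ref{maxlower} replace both the use of Bramson's bounds and the estimate on the number of particles absorbed at the origin.

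\emph{Ideas that are borrowed.} The curve $L$ is Kesten's \cite{kesten}. Shifting it by a large constant, and conditioning at a time $s - O(x^2)$ to locate the maximum, are both done in \cite{bbs3}. Lemma \ref{density} is known, and we include its proof for completeness. The change of measure goes back to Novikov \cite{novikov} and was applied to branching Brownian motion in \cite{haro,roberts}, and a pointwise estimate of this form appears in \cite{ms}. The work closest to ours in method is that of Roberts \cite{roberts}, who applies the many-to-two formula directly in the same strip to count particles near its right boundary. Amplifying a positive probability by early branching is a standard device; see \cite{mcd,as}. Lemmas \ref{maxupper} and \ref{maxlower} are weak forms of Bramson's estimates. The first step of Lemma \ref{maxupper} and the flat barrier in Lemma \ref{maxlower} follow A\"{\i}d\'ekon and Shi \cite{as}.

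\section{Preliminary estimates}

We write $c$ and $C$ for positive constants that can differ between occurrences. They depend at most on a parameter $\rho \in (0,1)$, which will later be chosen as a function of $\delta$. The same is true of the constants implicit in $O(\cdot)$. The natural filtration is $(\cF_u)_{u \geq 0}$.

\subsection{First and second moments}

We recall two standard formulas; see \cite{many}. Suppose that particles are killed on leaving the region between two continuous curves, either of which may be absent. Let $\xi$ be a driftless Brownian motion, started from $y$ under ${\bf P}_y$ and killed on the same curves. The many-to-one formula, combined with Girsanov's theorem, states that for $f \geq 0$,
\begin{equation}\label{mto}
\E_y\Big[\sum_i f(X_i(u))\Big] = {\bf E}_y\big[e^{\sqrt{2}(y - \xi_u)} f(\xi_u);\ \xi \mbox{ is alive at time } u\big].
\end{equation}
It also holds at first passage times. Start from $0$ with no killing, and stop each particle when it reaches $b>0$. Then the mean number of particles stopped during $du$ is $e^{-\sqrt{2}b}\,\psi_b(u)\,du$, where
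\begin{equation}\label{passage}
\psi_b(u) = \frac{b\,e^{-b^2/2u}}{\sqrt{2\pi u^3}} \leq \frac{1}{u}
\end{equation}
is the Brownian first passage density.

Next, let $f$ be bounded and measurable, let $S = \sum_i f(X_i(s))$, and let $m(u,z)$ be the mean contribution to $S$ from the descendants of a particle located at $z$ at time $u$. The many-to-two formula sorts pairs of particles by the time at which their lineages split. It states that
\begin{equation}\label{mtt}
\E_y[S^2] = \E_y\Big[\sum_i f(X_i(s))^2\Big] + 2\int_0^s \E_y\Big[\sum_i m(u,X_i(u))^2\Big]\,du.
\end{equation}

\subsection{Constant boundaries}

Kill Brownian motion at a single level. By reflection, its transition density over time $u$, between points at distances $v$ and $v'$ from that level, is
\begin{equation}\label{halfline}
\frac{e^{-(v-v')^2/2u}}{\sqrt{2\pi u}}\big(1 - e^{-2vv'/u}\big) \leq \frac{vv'}{u^{3/2}}.
\end{equation}
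Now let $p_\sigma(\alpha,\beta)$ be the transition density of Brownian motion killed at $0$ and $1$, and set
$$k_\sigma(\alpha,\beta) = e^{\pi^2\sigma/2}p_\sigma(\alpha,\beta) = 2\sum_{n=1}^\infty e^{-\pi^2(n^2-1)\sigma/2}\sin(n\pi\alpha)\sin(n\pi\beta).$$

\begin{Lemma}\label{kernel}
For $\alpha,\beta \in (0,1)$, we have
\begin{align}
|k_\sigma(\alpha,\beta) - 2\sin(\pi\alpha)\sin(\pi\beta)| &\leq e^{-\sigma}\sin(\pi\alpha)\sin(\pi\beta) &&\mbox{if } \sigma \geq 1, \label{k1}\\
\int_0^1 k_\sigma(\alpha,\beta)\,d\sigma &\leq C(1-\beta), \label{k2}\\
\int_0^1 k_\sigma(\alpha,\beta)\,d\beta &\leq C\min\{1, (1-\alpha)\sigma^{-1/2}\} &&\mbox{if } \sigma \leq 1, \label{k3}\\
k_\sigma(\alpha,\beta) &\leq C(1-\alpha)\beta &&\mbox{if } \sigma \leq 1,\ \alpha \geq \tfrac23,\ \beta \leq \tfrac13. \label{k4}
\end{align}
\end{Lemma}

\begin{proof}
The bound (\ref{k1}) follows from the series, since $|\sin(n\pi\alpha)| \leq n\sin(\pi\alpha)$ and $2\sum_{n \geq 2} n^2 e^{1 - \pi^2(n^2-1)/2} < 1$. In the other three bounds $\sigma \leq 1$, so we may replace $k$ by $p$. The Green function is $\int_0^\infty p_\sigma(\alpha,\beta)\,d\sigma = 2\min\{\alpha,\beta\}(1 - \max\{\alpha,\beta\})$, which gives (\ref{k2}). The integral $\int_0^1 p_\sigma(\alpha,\beta)\,d\beta$ is at most the probability of avoiding $1$ up to time $\sigma$, which gives (\ref{k3}).

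For (\ref{k4}), let $\gamma_\sigma$ be the centered Gaussian density of variance $\sigma$. The method of images gives
$$p_\sigma(\alpha,\beta) = \sum_{n \in \mathbb{Z}} \big(\gamma_\sigma(\alpha-\beta+2n) - \gamma_\sigma(\alpha+\beta+2n)\big).$$
By scaling, $|\gamma_\sigma''(z)| \leq C|z|^{-3}$ uniformly in $\sigma$. On the rectangle $[\frac23,1] \times [0,\frac13]$, both $\alpha - \beta$ and $\alpha+\beta$ lie in $[\frac13,\frac43]$, so $|\partial_\alpha\partial_\beta p_\sigma| \leq C$ there. Since $p_\sigma$ vanishes when $\alpha = 1$ and when $\beta = 0$, integrating over $[\alpha,1] \times [0,\beta]$ gives (\ref{k4}).
\end{proof}

\subsection{A curved right boundary}\label{curved}

For $K > 0$, let
$$\ell(u) = \ell_K(u) = (K^3 - u/\tau)^{1/3}, \qquad \sigma(u) = \int_0^u \frac{dr}{\ell(r)^2}.$$
Write $\P^K_y$ for the law of the process started from $y$ in which particles are killed both at $0$ and on the curve $\ell$. In this subsection and in Section \ref{momsec}, we assume that $K$ is large, depending on $\rho$, and that the time $s$ satisfies $\ell(s) \geq \rho K$. Then $s \leq K^3$, and on $[0,s]$ we have
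\begin{equation}\label{ellfacts}
\ell' = -\frac{\pi^2}{2\sqrt{2}\,\ell^2}, \qquad |\ell''| \leq \frac{C}{K^5}, \qquad \sigma' \geq \frac{1}{K^2}, \qquad \frac{\pi^2}{2}\sigma(u) = \sqrt{2}\,(K - \ell(u)).
\end{equation}
Let $q_{r,u}(y,z)$ be the mean density at $z$, at time $u$, of the descendants of a particle located at $y$ at time $r$.

\begin{Lemma}\label{density}
Uniformly in $0 \leq r < u \leq s$, $0 < y < \ell(r)$ and $0 < z < \ell(u)$,
$$q_{r,u}(y,z) = e^{O(1/K)}\, \frac{e^{-\sqrt{2}(\ell(r) - y)}\, e^{\sqrt{2}(\ell(u) - z)}}{\sqrt{\ell(r)\ell(u)}}\; k_{\sigma(u) - \sigma(r)}\Big(\frac{y}{\ell(r)}, \frac{z}{\ell(u)}\Big).$$
\end{Lemma}

\begin{proof}
Start a Brownian motion $\xi$ from $y$ at time $r$, and stop it when it leaves the strip. Put $b = \ell'/\ell$, and change measure by
$$D = \exp\Big(\int b\,\xi\,d\xi - \frac12\int b^2\xi^2\Big),$$
where the integrals run from $r$ until the earlier of $u$ and the exit time. The integrand $b\xi$ is bounded, so Girsanov's theorem applies. Under the new measure $\xi$ has drift $b\xi$, and hence $\xi/\ell$ is a Brownian motion run with the clock $\sigma$ until it leaves $(0,1)$.

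Suppose that $\xi$ stays in the strip until time $u$. It\^o's formula for $b\xi^2/2$ and the identity $b' + b^2 = \ell''/\ell$ give
$$\log D = \Big[\frac{b\,\xi^2}{2}\Big]_r^u - \frac12\int_r^u \frac{\ell''}{\ell}\,\xi^2 - \frac12\log\frac{\ell(u)}{\ell(r)}.$$
The first two terms are $O(1/K)$, by (\ref{ellfacts}) and the bounds $0 < \xi < \ell$ and $u \leq K^3$. Under the original measure, the density of the killed motion at time $u$ is therefore
$$e^{O(1/K)}\sqrt{\frac{\ell(u)}{\ell(r)}} \cdot \frac{1}{\ell(u)}\, p_{\sigma(u) - \sigma(r)}\Big(\frac{y}{\ell(r)}, \frac{z}{\ell(u)}\Big).$$
Multiply by $e^{\sqrt{2}(y-z)}$, as in (\ref{mto}), and use the last identity in (\ref{ellfacts}).
\end{proof}

We now estimate the quantity $H$ defined in (\ref{Hdef}). Put $\lambda_a = ae^{-\sqrt{2}a}$.

\begin{Lemma}\label{Hlem}
Let $1 \leq a < K$. Then
\begin{align}
\E^K_{K-a}[H(u)] &\leq C\lambda_a K^{-3} \qquad \mbox{if } u \leq s \mbox{ and } \sigma(u) \geq 1, \label{H1}\\
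\int_0^s \E^K_{K-a}[H(u)]\,du &\leq C\lambda_a. \label{H2}
\end{align}
\end{Lemma}

\begin{proof}
Because $2 > \sqrt{2}$, Lemma \ref{density} with $z = \beta\ell(u)$ gives
$$\E^K_{K-a}[H(u)] \leq Ce^{-\sqrt{2}a}\int_0^1 k_{\sigma(u)}\Big(1 - \frac{a}{K}, \beta\Big)e^{-cK(1-\beta)}\,d\beta.$$
Note that $\int_0^1 (1-\beta)e^{-cK(1-\beta)}\,d\beta \leq CK^{-2}$. If $\sigma(u) \geq 1$, the kernel is at most $C(a/K)(1-\beta)$ by (\ref{k1}), and (\ref{H1}) follows. Since $s \leq K^3$, such times contribute at most $C\lambda_a$ to (\ref{H2}). For the times with $\sigma(u) < 1$, we use $du \leq K^2\,d\sigma$ and (\ref{k2}) to bound the contribution by $Ce^{-\sqrt{2}a}$.
\end{proof}

\begin{Lemma}\label{nohit}
Let $2 \leq a < K$. Under $\P_{K-a}$, the probability that some particle reaches the curve $\ell$ by time $s$ is at most $C\lambda_a$.
\end{Lemma}

\begin{proof}
Let $T$ be the first time that a particle reaches the lower curve $\ell - 1$. Killing on $\ell$ has no effect before $T$, so it is enough to bound $\P^K_{K-a}(T \leq s)$. Given $\cF_T$, with probability at least $c$ this particle does not branch and stays within $1/2$ of $\ell(T) - 1$ during $[T,T+1]$. If $T \leq s$, the curve moves by less than $1/2$ in this interval. The particle then survives, and $H \geq e^{-3}$ throughout the interval. Hence
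$$c\,e^{-3}\,\P^K_{K-a}(T \leq s) \leq \int_0^{s+1}\E^K_{K-a}[H(u)]\,du.$$
Now apply (\ref{H2}), with $s+1$ and $\rho/2$ in place of $s$ and $\rho$.
\end{proof}

\section{Number and configuration of particles}

\subsection{The second moment bound}\label{momsec}

We remain in the setting of Section \ref{curved}. Consider measurable functions $f$ satisfying
\begin{equation}\label{fclass}
|f(z)| \leq K^3 + Ke^{\sqrt{2}z}, \qquad 0 < z < \ell(s),
\end{equation}
and define
$$S(f) = e^{-\sqrt{2}\ell(s)}\sum_{i=1}^{N(s)} f(X_i(s)), \qquad I(f) = \frac{1}{K^2}\int_0^{\ell(s)} f(z)\,e^{-\sqrt{2}z}\sin\Big(\frac{\pi z}{\ell(s)}\Big)\,dz.$$
The two terms in (\ref{fclass}) correspond to $N(s)$ and $Y(s)$. Observe that (\ref{fclass}) implies $I(|f|) \leq C$, and that the constant function $K^3$ has $I(K^3) \geq c$.

\begin{Prop}\label{mainprop}
Suppose that $s \geq 2K^2$, that $1 \leq a \leq K/2$, and that $f$ satisfies (\ref{fclass}). Then
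\begin{equation}\label{second}
\E^K_{K-a}[S(f)^2] \leq C\lambda_a\Big(I(f)^2 + e^{-s/K^2} + \frac{\log K}{K}\Big).
\end{equation}
If $f \geq 0$, then also $\E^K_{K-a}[S(f)] \geq c\lambda_a I(f)$.
\end{Prop}

\begin{proof}
Write $\E$ for $\E^K_{K-a}$. Let $m(u,y)$ be the mean contribution to $S(f)$ of a particle at $y$ at time $u < s$, and put
$$v = \ell(u) - y, \qquad \alpha = 1 - \frac{v}{\ell(u)}, \qquad \theta = \theta(u) = \sigma(s) - \sigma(u).$$
By Lemma \ref{density},
\begin{equation}\label{mformula}
m(u,y) = \frac{e^{-\sqrt{2}v}}{\sqrt{\ell(u)\ell(s)}}\int_0^{\ell(s)} e^{O(1/K)}\,k_\theta\Big(\alpha,\frac{z}{\ell(s)}\Big)e^{-\sqrt{2}z}f(z)\,dz.
\end{equation}
We have $\sigma(s) \geq s/K^2 \geq 2$. The lower bound on the mean is thus (\ref{mformula}) with $u = 0$ and $v = a$, combined with (\ref{k1}).

For the second moment, we claim that
\begin{equation}\label{mbound}
|m(u,y)| \leq Ce^{-v} \times \begin{cases} |I(f)| + e^{-\theta} + K^{-1} & \mbox{if } \theta \geq 1,\\ \min\{K, \theta^{-1/2}\} & \mbox{if } \theta < 1. \end{cases}
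\end{equation}
If $\theta \geq 1$, then (\ref{mformula}), (\ref{k1}) and $I(|f|) \leq C$ give
$$m(u,y) = \frac{2K^2\sin(\pi\alpha)\,e^{-\sqrt{2}v}}{\sqrt{\ell(u)\ell(s)}}\Big(I(f) + O(e^{-\theta} + K^{-1})\Big).$$
The prefactor is at most $Cve^{-\sqrt{2}v} \leq Ce^{-v}$, as required. If $\theta < 1$, then (\ref{mformula}) and (\ref{fclass}) give
$$|m(u,y)| \leq Ce^{-\sqrt{2}v}\int_0^1 k_\theta(\alpha,\beta)\big(K^3e^{-\sqrt{2}\rho K\beta} + K\big)\,d\beta.$$
By (\ref{k3}), the term $K$ contributes at most $Ce^{-\sqrt{2}v}\min\{K, v\theta^{-1/2}\}$, which obeys (\ref{mbound}). The other term contributes at most $Ce^{-v}$. Indeed, where $\alpha \geq 2/3$ and $\beta \leq 1/3$, the kernel is at most $Cv\beta/K$ by (\ref{k4}), and $K^2\int_0^1 \beta e^{-\sqrt{2}\rho K\beta}\,d\beta \leq C$. Elsewhere, either $v \geq \rho K/3$ or $\beta \geq 1/3$. Then $K^3e^{-\sqrt{2}v}e^{-\sqrt{2}\rho K\beta} \leq Ce^{-v}$, and the kernel has bounded integral by (\ref{k3}). This proves (\ref{mbound}).

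By (\ref{fclass}) we also have $e^{-\sqrt{2}\ell(s)}|f(z)| \leq CKe^{-(\ell(s) - z)}$. Inserting this and (\ref{mbound}) into (\ref{mtt}) gives
\begin{align*}
\E[S(f)^2] \leq{}& CK^2\,\E[H(s)] + C\int_{\{\theta(u) < 1\}} \min\Big\{K^2, \frac{1}{\theta(u)}\Big\}\,\E[H(u)]\,du \\
&+ C\int_0^s \big(I(f)^2 + K^{-2} + e^{-2\theta(u)}\big)\,\E[H(u)]\,du.
\end{align*}
The first term is at most $C\lambda_a/K$ by (\ref{H1}). In the second term $\sigma(u) \geq 1$, so by (\ref{H1}) and $du \leq K^2\,|d\theta|$ it is at most
$$\frac{C\lambda_a}{K}\int_0^1 \min\Big\{K^2,\frac{1}{\theta}\Big\}\,d\theta \leq \frac{C\lambda_a\log K}{K}.$$
In the third term, $I(f)^2 + K^{-2}$ contributes at most $C\lambda_a(I(f)^2 + K^{-2})$ by (\ref{H2}). The factor $e^{-2\theta(u)}$ contributes at most $C\lambda_a/K$ over the times with $\sigma(u) \geq 1$, by (\ref{H1}). Over the remaining times it contributes at most $C\lambda_a e^{2 - 2\sigma(s)} \leq C\lambda_a e^{-s/K^2}$, by (\ref{H2}). Adding these bounds gives (\ref{second}).
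\end{proof}

\subsection{Proofs of Theorems \ref{numthm}, \ref{config1} and \ref{config2}}

From now on $\rho = \delta^{1/3}/2$, so that $L(s) \geq 2\rho x$ for $s \leq (1-\delta)t$. We have $\ell_K(s)^3 - L(s)^3 = K^3 - x^3$. Therefore, if $K - x$ stays bounded, then for large $x$ and all $s \leq (1-\delta)t$,
\begin{equation}\label{shift}
|\ell_K(s) - L(s)| \leq C|K - x| \qquad \mbox{and} \qquad \ell_K(s) \geq \rho K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{numthm}]
For the upper bound, take $K = x + a$, where $a \geq 2$ is fixed and so large that the probability in Lemma \ref{nohit} is less than $\varepsilon/4$. For large $x$ we have $s \geq 3x^2 \geq 2K^2$. Proposition \ref{mainprop} with $f = K^3$ shows that $K^3e^{-\sqrt{2}\ell_K(s)}N(s)$ has second moment at most $C$ under $\P^K_x$. By Markov's inequality and (\ref{shift}), there is $C_2$ such that
$$\P_x\big(N(s) > C_2x^{-3}e^{\sqrt{2}L(s)}\big) < \varepsilon/2.$$

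For the lower bound, apply Proposition \ref{mainprop} with $a = 1$ and $f = K^3$. The mean of $S(f)$ is at least $c$ and its second moment is at most $C$. Removing the right boundary only adds particles. Hence the Paley--Zygmund inequality provides $c_0 > 0$ and $p \in (0,1)$, depending only on $\delta$, such that
\begin{equation}\label{PZ}
\P_{K-1}\big(N(r) \geq c_0K^{-3}e^{\sqrt{2}\ell_K(r)}\big) \geq p
\end{equation}
whenever $K$ is large, $r \geq 2K^2$ and $\ell_K(r) \geq \rho K$.

Choose $n$ with $(1-p)^n < \varepsilon/4$. Without absorption, the number of particles is finite at all times and tends to infinity. We can therefore choose $T$ and $A$, not depending on $x$, so that the following has probability greater than $1 - \varepsilon/4$: there are at least $n$ particles at time $T$, and no particle has left $[x-A,x+A]$ by that time. Absorption does not affect this event when $x > A$.

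To each particle at time $T$, located at $y \in [x-A,x+A]$, apply (\ref{PZ}) with $K = y+1$ and $r = s - T$. This is allowed for large $x$, because $r \geq 2K^2$ and $\ell_K(r) \geq \ell_K(s) \geq \rho K$. By (\ref{shift}), we also have $\ell_K(r) \geq L(s) - C(A+1)$. So, for a suitable $C_1>0$, each of these particles has at least $C_1x^{-3}e^{\sqrt{2}L(s)}$ descendants at time $s$ with probability at least $p$, independently of the others. It follows that
$$\P_x\big(N(s) < C_1x^{-3}e^{\sqrt{2}L(s)}\big) \leq \varepsilon/4 + (1-p)^n < \varepsilon/2. \qedhere$$
\end{proof}

The next result contains both configuration theorems. We write $\to_p$ for convergence in probability under $\P_x$ as $x \to \infty$.

\begin{Prop}\label{LLN}
Assume (\ref{times}), and let $\phi$ be bounded and continuous on $(0,\infty)$. Then
\begin{align}
\frac{1}{N(s)}\sum_{i=1}^{N(s)}\phi(X_i(s)) &\to_p \int \phi g, \label{LLN1}\\
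\frac{1}{L(s)^2N(s)}\sum_{i=1}^{N(s)} e^{\sqrt{2}X_i(s)}\phi\Big(\frac{X_i(s)}{L(s)}\Big) &\to_p \frac{4}{\pi^2}\int \phi h. \label{LLN2}
\end{align}
\end{Prop}

\begin{proof}
We may assume that $|\phi| \leq 1/2$. Define
$$f_1(z) = x^3\Big(\phi(z) - \int\phi g\Big), \qquad f_2(z) = xe^{\sqrt{2}z}\phi\Big(\frac{z}{L(s)}\Big) - \frac{4xL(s)^2}{\pi^2}\int\phi h.$$
Fix $a \geq 2$, and put $K = x+a$ and $\ell = \ell_K(s)$. Both functions satisfy (\ref{fclass}), and
\begin{align*}
I(f_1) &= \frac{x^3}{K^2\ell}\int_0^\ell \Big(\phi(z) - \int\phi g\Big)\,\ell\sin\Big(\frac{\pi z}{\ell}\Big)e^{-\sqrt{2}z}\,dz,\\
I(f_2) &= \frac{x\ell}{K^2}\bigg[\int_0^1 \phi\Big(\frac{\beta\ell}{L(s)}\Big)\sin(\pi\beta)\,d\beta - \frac{4L(s)^2}{\pi^2\ell^2}\Big(\int\phi h\Big)\int_0^\ell \ell\sin\Big(\frac{\pi z}{\ell}\Big)e^{-\sqrt{2}z}\,dz\bigg].
\end{align*}
The prefactors are bounded, and $\ell/L(s) \to 1$ by (\ref{shift}). Also, $\ell\sin(\pi z/\ell)e^{-\sqrt{2}z}$ converges to $\frac{\pi}{2}g(z)$ and is dominated by it. By dominated convergence, $I(f_1) \to 0$, and the bracket in $I(f_2)$ tends to $(\frac{2}{\pi} - \frac{4}{\pi^2}\cdot\frac{\pi}{2})\int\phi h = 0$.

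Since $s/K^2 \to \infty$, Proposition \ref{mainprop} now gives $\E^K_x[S(f_j)^2] \to 0$ for $j = 1,2$. By Lemma \ref{nohit} and (\ref{shift}), for every $\eta > 0$,
$$\limsup_{x \to \infty}\,\P_x\bigg(e^{-\sqrt{2}L(s)}\Big|\sum_i f_j(X_i(s))\Big| > \eta\bigg) \leq C\lambda_a.$$
The left-hand side does not depend on $a$, so it is zero. The lower bound in Theorem \ref{numthm} then gives $x^{-3}N(s)^{-1}\sum_i f_j(X_i(s)) \to_p 0$. For $j = 1$ this is (\ref{LLN1}). For $j = 2$ it is (\ref{LLN2}), because $L(s) \geq 2\rho x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{config1} and \ref{config2}]
The limits are deterministic, so it suffices to show that the integral of each bounded continuous $\phi$ converges in probability. For Theorem \ref{config1} this is (\ref{LLN1}). For Theorem \ref{config2}, divide (\ref{LLN2}) by its special case $\phi = 1$.
\end{proof}

\section{Position of the right-most particle}

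We need an upper and a lower bound on the tail of the maximum. For the upper bound, remove the absorption and start from one particle at $0$, keeping the drift $-\sqrt{2}$. Let $U(T,y)$ be the probability that some particle lies in $[y,\infty)$ at time $T$.

\begin{Lemma}\label{maxupper}
For all $T \geq 4$ and $y \in \R$, we have $U(T,y) \leq CT^{-1}e^{-\sqrt{2}y}$.
\end{Lemma}

\begin{proof}
The bound is trivial for $y \leq -\log T$. Next let $T \geq 2$ and $-\log T \leq y \leq 0$, and put $b = 2\log T$. The probability that some particle ever reaches $b$ is at most $e^{-\sqrt{2}b}$, by the first passage form of (\ref{mto}). Counting the other particles with (\ref{mto}) and (\ref{halfline}), we get
\begin{equation}\label{crude}
U(T,y) \leq e^{-\sqrt{2}b} + \int_y^b e^{-\sqrt{2}z}\,\frac{b(b-z)}{T^{3/2}}\,dz \leq \frac{C(\log T)^2}{T^{3/2}}\,e^{-\sqrt{2}y}.
\end{equation}
This settles the case $y \leq 0$. It also shows that $\int_0^\infty U(r,0)\,dr < \infty$.

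Now let $y > 0$. A particle in $[y,\infty)$ at time $T$ has an ancestor that first reached $y$ at some time $u \leq T$. Take a union bound over these ancestors, split the integral at $T/2$, and use (\ref{passage}). This gives
$$U(T,y) \leq e^{-\sqrt{2}y}\int_0^T \psi_y(u)\,U(T-u,0)\,du \leq e^{-\sqrt{2}y}\Big(\sup_{r \geq T/2}U(r,0) + \frac{2}{T}\int_0^\infty U(r,0)\,dr\Big).$$
By (\ref{crude}), the expression in parentheses is at most $C/T$.
\end{proof}

We prove the lower bound directly for the process with absorption.

\begin{Lemma}\label{maxlower}
Suppose that $w \geq 4$, $\rho\sqrt{T} \leq w \leq \sqrt{T}$ and $w/4 \leq y \leq 3w/4$. Then
$$\P_y(X_1(T) \geq w-1) \geq c\,T^{-1}e^{\sqrt{2}(y-w)}.$$
\end{Lemma}

\begin{proof}
Put $\kappa = T^{-1}e^{\sqrt{2}(y-w)}$. Kill particles at $w$ as well as at $0$, and let $V$ be the number of particles in $[w-1,w)$ at time $T$. Since $1 \leq T/w^2 \leq \rho^{-2}$, it follows from (\ref{mto}), Brownian scaling and (\ref{k1}) that
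$$\E[V] = \int_{w-1}^w \frac{e^{\sqrt{2}(y-z)}}{w}\,p_{T/w^2}\Big(\frac{y}{w},\frac{z}{w}\Big)\,dz \geq c\kappa.$$
For upper bounds, we ignore the killing at $0$ and use (\ref{mto}) and (\ref{halfline}). A particle at $w - v$ at time $u$ makes a mean contribution to $V$ of at most
$$Ce^{-\sqrt{2}v}\min\{1, v(T-u)^{-3/2}\} \leq Ce^{-v}(1+T-u)^{-3/2}.$$
Define $H$ by (\ref{Hdef}) with $w$ in place of $\ell(u)$. The same two formulas give
$$\E[H(u)] \leq e^{\sqrt{2}(y-w)}\min\{1, Cwu^{-3/2}\}.$$
This is at most $T\kappa$ for all $u$, and at most $C\kappa$ for $u \geq T/2$. By (\ref{mtt}),
$$\E[V^2] \leq \E[V] + C\int_0^T \frac{\E[H(u)]}{(1+T-u)^3}\,du \leq \E[V] + C\kappa \leq C\,\E[V].$$
The Cauchy--Schwarz inequality now gives $\P(V > 0) \geq \E[V]^2/\E[V^2] \geq c\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rtthm}]
Let $r = s - x^2$. Then $r$ also satisfies (\ref{times}), and $0 \leq L(r) - L(s) \leq C$. Let $J$ be the set of $i$ with $L(r)/3 \leq X_i(r) \leq 2L(r)/3$. Apply Theorem \ref{numthm} and (\ref{LLN2}) at time $r$, first with $\phi = 1$ and then with a fixed nonzero continuous $\phi$ such that $0 \leq \phi \leq {\bf 1}_{[1/3,2/3]}$. We obtain $C_3, C_4 > 0$, depending only on $\varepsilon$ and $\delta$, such that for large $x$ the event
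$$G = \bigg\{\frac{C_3}{x}e^{\sqrt{2}L(s)} \leq \sum_{i \in J}e^{\sqrt{2}X_i(r)} \leq Y(r) \leq \frac{C_4}{x}e^{\sqrt{2}L(s)}\bigg\}$$
has probability greater than $1 - \varepsilon/2$.

Fix $b \in \R$, and put $w = L(s) - \frac{3}{\sqrt{2}}\log x + b$, so that $x^{-2}e^{-\sqrt{2}w} = xe^{-\sqrt{2}L(s)}e^{-\sqrt{2}b}$. Absorption can only lower the maximum. Hence, on $G$, Lemma \ref{maxupper} with $T = x^2$ gives
$$\P_x(X_1(s) \geq w \mid \cF_r) \leq Cx^{-2}e^{-\sqrt{2}w}\,Y(r) \leq CC_4e^{-\sqrt{2}b}.$$
For large $x$, we have $\rho x \leq w \leq x$, and $w/4 \leq X_i(r) \leq 3w/4$ for all $i \in J$. The particles at time $r$ have independent families of descendants. Hence, on $G$, Lemma \ref{maxlower} gives
$$\P_x(X_1(s) < w - 1 \mid \cF_r) \leq \exp\Big(-cx^{-2}e^{-\sqrt{2}w}\sum_{i \in J}e^{\sqrt{2}X_i(r)}\Big) \leq \exp\big(-cC_3e^{-\sqrt{2}b}\big),$$
where $X_1(s) = -\infty$ if the process is extinct. Take $b = d$ in the first bound and $b = 2 - d$ in the second. For $d$ large enough, depending only on $\varepsilon$ and $\delta$, both bounds are less than $\varepsilon/4$, and the theorem follows.
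\end{proof}

\end{document}
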